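# A one-integral proof of the e/(e−1) bound for bilateral trade with correlated values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobzinski and Shaulker proved that a take-it-or-leave-it offer by the buyer obtains a $1-1/e$ fraction of the optimal welfare in bilateral trade, however the two values are correlated. We prove this with one integral. The proof needs no density, integration by parts, extremal problem or discretization, and it gives a slightly stronger inequality. We also give a short proof of their matching impossibility for one-sided dominant-strategy mechanisms. The same ingredients raise their lower bound for deterministic Bayesian mechanisms from $1.346$ to $1+1/e\approx1.368$.

## 1. Setting and results

A seller values an item at $s\ge0$ and a buyer values it at $b\ge0$. The pair $(s,b)$ has an arbitrary known joint distribution. Throughout,
$$c=1-1/e .$$

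We use the model of [DS24]. A *mechanism* is a deterministic measurable rule. For each pair of reports $(s,b)$, it either does nothing or trades the item at a price in $[s,b]$, paid by the buyer to the seller.

A mechanism is *Bayesian incentive compatible* (BIC) if truthful reporting maximizes each trader's expected profit, given that trader's value, when the other is truthful. It is *one-sided dominant-strategy* if, in addition, truthful reporting is a dominant strategy for at least one trader.

The *welfare* $W$ is the expected value of the item to its final holder. The benchmark is $\mathrm{OPT}=\mathbb E[\max\{s,b\}]$.

Let $F_b(t)=\Pr[s\le t\mid b]$. In the *buyer-offering mechanism*, the buyer offers a price $p(b)\in[0,b]$ maximizing $(b-t)F_b(t)$ over $t$. The seller accepts if $s\le p(b)$.

### Previous results

The main theorem of Dobzinski and Shaulker [DS24, §3] has two parts.

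1. Buyer-offering is an $\frac e{e-1}$-approximation, meaning $W\ge c\cdot\mathrm{OPT}$, whenever optimal offers exist.
2. For every distribution and every $\varepsilon>0$, some one-sided dominant-strategy mechanism is an $\bigl(\frac e{e-1}+O(\varepsilon)\bigr)$-approximation.

Their proof splits off the event $s>b$ and parametrizes the instance by $F_b(p)$ and $F_b(b)$. It then integrates by parts, bounds $F_b$ separately on two intervals, and maximizes $1/(1+x\ln x)$. The second part needs an additional discretization argument.

They also prove two impossibility results. One-sided dominant-strategy mechanisms cannot guarantee a ratio below $\frac e{e-1}$ [DS24, §4]. BIC mechanisms cannot guarantee a ratio below $1+\frac{\ln2}2\approx1.346$ [DS24, §5], which is the best such bound I know of.

Later work studies buyer-offering with a reserve price for independent values [DS26, B26]. Bellam [B26, Lemma 1(b) and the remark after it] recovers $1-1/e$ as the case of no reserve, by minimizing $a+y$ subject to $y(1-\ln y)=1-a$. That paper also obtains $1-(1-1/k)^k$ when the seller has $k$ possible values.

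### What is new

The main contribution is the short proof, in Section 2, of the following statement. It contains both parts of the main theorem of [DS24], the second with $\varepsilon=0$.

**Theorem 1.** *For every joint distribution:*

*(i) Whichever optimal offers the buyer uses, buyer-offering satisfies*
$$W\;\ge\;\mathbb E[\max\{s,cb\}]\;\ge\;c\cdot\mathrm{OPT}.$$

*(ii) Optimal offers always exist, and they define a one-sided dominant-strategy mechanism.*

Section 3, which is independent of Section 2, treats the impossibility results. Theorem 2 is the result of [DS24, §4] with a much shorter proof. Theorem 3 improves the constant of [DS24, §5].

**Theorem 2.** *For every $\varepsilon>0$ there is a joint distribution on which every one-sided dominant-strategy mechanism has $W/\mathrm{OPT}\le c+\varepsilon$.*

**Theorem 3.** *For every $\varepsilon>0$ there is a joint distribution on which every BIC mechanism has $\mathrm{OPT}/W\ge1+1/e-\varepsilon$.*

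### Credit for ideas

The weight $dt/(b-t)$ on $[0,cb]$ is the random deviation of Syrgkanis and Tardos [ST13] for first-price auctions. The related value-covering lemma of Hartline, Hoy and Taggart [HHT14] says, in our terms, that the buyer's profit plus $\mathbb E[s\mid b]$ is at least $cb$. Hartline and Wang [HW25] use arguments of this style for gains from trade with independent values.

The observation here is that the same deviation yields the profit $(cb-s)^+$, and adding the seller's own value $s$ gives exactly $\max\{s,cb\}$. I am not aware of an earlier proof of Theorem 1 along these lines.

The semicontinuity argument for (ii) is standard and also appears in [B26, §2]. Section 3 builds on the equal-profit, equal-revenue and L-shaped constructions of [DS24]. None of the proofs below relies on a cited result.

## 2. Proof of the main theorem

**Proof of Theorem 1(i).** Condition on $b$, so that expectations are over $s$ alone. If $b=0$, the welfare is $\mathbb E[s]$ and there is nothing to prove. Otherwise let $p$ be the offer and let $u=(b-p)F_b(p)$ be the buyer's expected profit.

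A trade raises the welfare by $b-s\ge b-p$, so the expected welfare is at least $\mathbb E[s]+u$. Optimality of $p$ gives $u/(b-t)\ge F_b(t)$ for $0\le t<b$. Since $\int_0^{cb}\frac{dt}{b-t}=1$,
$$
\mathbb E[s]+u
\;=\;\mathbb E[s]+\int_0^{cb}\frac{u}{b-t}\,dt
\;\ge\;\mathbb E\Bigl[s+\int_0^{cb}\mathbf 1\{s\le t\}\,dt\Bigr]
\;=\;\mathbb E[\max\{s,cb\}].
$$
Average over $b$ and use $\max\{s,cb\}\ge c\max\{s,b\}$. ∎

Every term is nonnegative, so the argument covers arbitrary distributions, including those with atoms or infinite means.

**Proof of Theorem 1(ii).** The function $F_b$ is nondecreasing and right-continuous. Hence $(b-t)F_b(t)$ is upper semicontinuous on $[0,b]$, and it has a least maximizer $p(b)$.

The seller's report does not affect the price, so accepting exactly when $s\le p(b)$ is dominant. The buyer's report only selects an offer, and the truthful report selects a best one. Every trade has $s\le p(b)\le b$.

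For measurability, let $m_r(b)=\max_{0\le t\le r}(b-t)^+F_b(t)$. By right-continuity this is a supremum over $r$ and the rationals in $[0,r]$, so it is measurable in $b$. Finally, $p(b)\le r$ holds exactly when $m_r(b)=\sup_{n\in\mathbb N}m_n(b)$. ∎

**Remark.** The example in [DS24, §3] with no optimal offer uses a function that is not right-continuous at $0$, so it is not of the form $\Pr[s\le t]$. Optimal offers can fail to exist if an indifferent seller rejects. Our proof covers that convention too. Take $u=\sup_t(b-t)\Pr[s<t\mid b]$ and replace $s\le t$ by $s<t$ in the display. Offers whose profit is within $\gamma$ of $u$ then give $W\ge c\cdot\mathrm{OPT}-\gamma$.

## 3. The impossibility results

### A common ingredient

Fix $\delta\in(0,1)$. Let $Z\in[0,c]$ have distribution function
$$G(z)=\delta+\frac{1-\delta}{e(1-z)}\quad(0\le z\le c),\qquad G(z)=1\quad(z\ge c).$$
Its only atom is at $0$, with mass $a=G(0)=\delta+(1-\delta)/e$. We need two facts.

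**(A)** *On $[0,1]$, the function $(1-z)G(z)$ is strictly decreasing and at most $a-\delta z$.*

Indeed, it is continuous, equals $a-\delta z$ on $[0,c]$, and has slope $-1$ on $[c,1]$.

**(B)** *For every $z\ge0$, we have $\mathbb E[(1-Z)\mathbf 1\{Z>z\}]\ge(1-\delta)/e-z$.*

Indeed, on $(0,c)$ the function $(1-y)G'(y)=\frac{1-\delta}{e(1-y)}$ is at most $1$ and has integral $(1-\delta)/e$. Omitting $y\le z$ removes at most $z$.

### Proof of Theorem 2

**The distribution.** Take $H>1$ and $\delta=1/H$. Let $b\in[1,H]$ be independent of $Z$, with
$$\Pr[b\ge t]=\delta+\frac{1-\delta}{t}\qquad(1\le t\le H),$$
and put $s=bZ$. The only atom of $b$ is at $H$.

The function $R(t)=t\Pr[b\ge t]$ is strictly increasing on $[0,H]$ and at most $2$. Since $s<b$ and $\Pr[b\ge t]\ge1/t$ on $[1,H]$,
$$\mathrm{OPT}=\mathbb E[b]\ge1+\ln H .$$

**Claim.** *For every one-sided dominant-strategy mechanism there is $r\in[0,H]$ such that every trade has $s\le r$, and every trade with $s=0$ has $b\ge r$.*

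Call a report *active* if it trades against some report of the other side. If no report is active, the claim is vacuous.

*Case 1: the seller has a dominant strategy.* All trades with an active report $b$ have the same price $p_b\le b$, since a seller receiving a lower price would misreport. Every seller with $s<p_b$ trades, since she would otherwise misreport, and no seller with $s>p_b$ does. The boundary $s=p_b$ has positive probability only if $p_b=0$. In that case $s=0$ trades, because $b$ is active.

Thus a buyer of value $b$ who makes an active report $b'$ earns exactly
$$(b-p_{b'})\,G(p_{b'}/b).$$
By (A), an active $b$ would gain by reporting any active $b'$ with $p_{b'}<p_b$. So all the prices equal one number $r$, and every trade has $s\le r\le b$.

*Case 2: the buyer has a dominant strategy.* Symmetrically, each active report $s$ has one price $p_s\in[s,H]$. Every $b>p_s$ trades with it, no $b<p_s$ does, and $b=H$ does if $p_s=H$.

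The event $s=0$ is independent of $b$. So a seller of value $0$ who makes an active report $s$ earns $R(p_s)$. Put $r=p_0$ if $0$ is active, and $r=0$ otherwise. Her truthful profit is $R(r)$, so BIC gives $R(p_s)\le R(r)$. Hence $s\le p_s\le r$ for every active $s$. A trade with $s=0$ has $b\ge p_0=r$. This proves the claim.

**The loss.** Condition on $b$.

- If $b<r$, there is no trade when $Z=0$. This loses at least $ab\ge(1-\delta)b/e$.
- If $b\ge r$, there is no trade when $Z>r/b$. By (B), this loses at least $(1-\delta)b/e-r$.

Averaging over $b$ gives $\mathrm{OPT}-W\ge\frac{1-\delta}{e}\mathrm{OPT}-R(r)$. Therefore
$$\frac{W}{\mathrm{OPT}}\le c+\frac1{eH}+\frac{2}{1+\ln H},$$
which is at most $c+\varepsilon$ for large $H$. ∎

### Proof of Theorem 3

**The distribution.** Scaling all probabilities by a constant changes neither the incentive constraints nor $\mathrm{OPT}/W$. We may therefore work with a finite measure. Put $\eta=\delta^2$ and take the sum of two parts.

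- The *high part* is the law of $(s,b)=(Z,1)$, with total mass $1$.
- The *low part* has $s=0$, and $b$ has density $\eta/b^2$ on $[\eta e^{-1/(e\eta)},\,\eta]$.

The low part contributes $\int(\eta/b)\,db=1/e$ to the optimum, so $\mathrm{OPT}=1+1/e$. We show that every BIC mechanism has $W\le1+3\delta$. If no low buyer trades with $s=0$, then $W\le1$. So assume that one does.

**Prices.** A low buyer knows that $s=0$. By BIC, all low buyers who trade with $s=0$ therefore pay the same price $t$. Their values are at least $t$, so if $t>0$ their mass is at most $\eta/t$. In total they pay at most $\eta$.

A seller with $s>0$ knows that $b=1$. So all such sellers who trade with $b=1$ receive the same price $r\le1$, and they have $s\le r$. Put $r=0$ if there are none.

Let $P\in[0,1]$ be the payment at $(s,b)=(0,1)$, with $P=0$ if there is no trade there.

**Two deviations.** The seller of value $0$ can imitate a seller who receives $r$. Hence
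$$aP+\eta\ge ar,$$
which is also true when $r=0$. By this inequality and (A), the truthful profit of the buyer of value $1$ is at most
$$a(1-P)+(1-r)\bigl(G(r)-a\bigr)\;\le\;(1-r)G(r)+\eta\;\le\;a-\delta r+\eta .$$

That buyer can instead imitate a low buyer who trades with $s=0$. He then never pays more than $\eta$, so he earns at least $a(1-\eta)\ge a-\eta$. BIC forces $\delta r\le2\eta$, that is, $r\le2\delta$.

**The loss.** In the high part there is no trade when $Z>2\delta$. By (B),
$$W\le1+\frac1e-\Bigl(\frac{1-\delta}e-2\delta\Bigr)\le1+3\delta .$$
Thus $\mathrm{OPT}/W\ge(1+1/e)/(1+3\delta)$, and a small enough $\delta$ proves the theorem. ∎
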